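\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\lip}[1]{\|#1\|_{\mathrm{Lip}}}
\newcommand{\nsup}[1]{\|#1\|_{\infty}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\title{The non-linear sewing lemma: the sharp form of the 4-points control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-linear sewing lemma of Brault and Lejay produces a Lipschitz flow from an almost flow whose defect is small in the uniform and Lipschitz norms and which satisfies a 4-points control. We determine how much of the last hypothesis is needed. A Dini condition on one explicit function of the data gives a Lipschitz flow, and an Osgood condition gives a unique flow. Under mild assumptions on the moduli, both conditions are necessary. If the defects have orders $\theta,\theta'>1$ and the derivative of the almost flow has a $\gamma$-H\"older semi-norm of order $\beta$ in time, the known condition $\beta+\gamma>1$ becomes $\beta+\gamma(1+\theta'(\theta-1))>1$. This threshold is exact, already on the real line.
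\end{abstract}

\section{Introduction}

Differential equations with an irregular driver can be solved by composing approximations. One starts from maps $\phi_{t,s}$ of a Banach space which approximate the evolution between the times $s$ and $t$, and one studies their product $\phi^\pi_{t,s}$ along a partition $\pi$. This idea underlies the additive and multiplicative sewing lemmas \cite{lyons,fdlp,fdlpm}. It was developed for non-linear maps by Davie \cite{davie}, Bailleul \cite{bailleul}, and Brault and Lejay \cite{bl1,bl2,bl3}.

Convergence is easy once the products $\phi^\pi_{t,s}$ are known to be uniformly Lipschitz. This property is called the \emph{UL condition}. Some versions of the sewing lemma assume a bound of this kind \cite{cg,cm}. The main theorem of \cite{bl2} (Theorem~2 there) deduces it from hypotheses on $\phi$ alone. The \emph{defect} $\phi_{t,s}\circ\phi_{s,r}-\phi_{t,r}$ has to be small in the uniform norm and in the Lipschitz norm, and $\phi_{t,s}$ has to satisfy a \emph{4-points control}, which for a differentiable map is a bound on the modulus of continuity of its derivative. The same criterion is used in \cite{bl3,lejay}, and a related one appears in \cite{bailleul}.

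Our aim is to find the weakest possible 4-points control. On a time interval of size $h$, suppose that the defect is at most $\varpi_0(h)$ in the uniform norm and $\varpi_1(h)$ in the Lipschitz norm, and that the derivative has the modulus of continuity $\rho\mapsto m(h,\rho)$. The answer depends only on the function
\begin{equation}\label{eq:Omega}
\Omega(h):=\inf_{n\geq1}\Big\{n\,\varpi_1(h)+m\big(h,\,n\,\varpi_0(h/n)\big)\Big\},
\end{equation}
where $n$ runs over the integers. The UL condition holds if
\begin{equation}\label{eq:D}\tag{D}
\int_0^1\frac{\Omega(h)}{h^2}\vd h<\infty ,
\end{equation}
and the products converge to a unique flow if
\begin{equation}\label{eq:O}\tag{O}
\int_0^1\frac{\vd \ell}{\ell\,\Sigma(\ell)}=\infty,\qquad\text{where }
\Sigma(\ell):=1+\int_\ell^1\frac{\Omega(h)}{h^2}\vd h .
\end{equation}
The maps $\phi_{t,s}$ need not have Lipschitz constants close to $1$, and the time horizon is arbitrary. Conversely, \eqref{eq:D} is necessary for all moduli which are regular in the sense of Definition~\ref{def:regular}. So is \eqref{eq:O} if in addition $\Omega(h)/h$ is comparable to a monotone function.

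For $\varpi_0(h)=h^\theta$, $\varpi_1(h)=h^{\theta'}$ and $m(h,\rho)=h^\beta\rho^\gamma$ with $0<\beta<1$, the criteria of \cite{bailleul,bl2} require $\beta+\gamma>1$. We show that the true threshold is
\begin{equation}\label{eq:threshold}
\beta+\gamma\big(1+\theta'(\theta-1)\big)>1 .
\end{equation}
For instance, when $\theta=\theta'=2$ and $\beta=1/2$, the condition $\gamma>1/2$ becomes $\gamma>1/6$. At equality in \eqref{eq:threshold} the flow is unique but may fail to be Lipschitz. Below equality, uniqueness may fail. Both failures occur on $\RR$.

In particular, the 4-points control cannot simply be dropped, however small the defects are. The local sewing lemma in the arXiv version of \cite[Section~2.1]{kl} is stated with the two defect bounds and without such a control. Our examples on $\RR$ show that this abstract statement needs a further hypothesis. They do not concern almost flows built from smooth vector fields.

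The gain has a simple origin. A fine product misses the point $\phi_{s,r}(a)$ by about $\varpi_0(h)$, and the earlier proofs apply the 4-points control at that distance. We go through an intermediate product with about $n$ factors, which is within $n\varpi_0(h/n)$ of the fine one. By associativity, moving from $\phi_{s,r}(a)$ to the intermediate product changes the derivative of $\phi_{t,s}$ by only $n\varpi_1(h)$, whatever its modulus of continuity.

The other tools for the positive results are classical: Davie's way of cutting a partition \cite{davie}, Young's removal of points \cite{young} with a Dini remainder as in \cite{fdlp}, Osgood's uniqueness argument, and the choice of an equivalent metric in which the evolution is non-expansive, familiar from semigroup theory (see also the discussion in \cite{cg}).

\medskip
\noindent\textbf{Outline.} Sections~\ref{sec:not} and~\ref{sec:af} contain the definitions and the estimates in the uniform norm. The sewing lemma under \eqref{eq:D} is proved in Section~\ref{sec:sew}, and uniqueness under \eqref{eq:O} in Section~\ref{sec:osg}. Section~\ref{sec:opt} shows that these conditions are optimal. Section~\ref{sec:hol} treats the H\"older scale.

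\section{Notations}\label{sec:not}

\subsection{Controls and remainders}

A \emph{control} on $[0,T]$ is a family $\omega_{s,t}\geq0$, $s\leq t$, such that $\omega_{r,s}+\omega_{s,t}\leq\omega_{r,t}$ and $\omega_{s,t}\to0$ uniformly as $t-s\to0$. We assume that $\omega_{s,t}>0$ for $s<t$, which can be arranged by adding $t-s$ to $\omega_{s,t}$.

As in \cite{bl2}, a \emph{remainder} is a continuous increasing function $\varpi:\RR_+\to\RR_+$ with $2\varpi(h/2)\leq\varkappa\varpi(h)$, where $\varkappa\in(0,1)$ is fixed. With $\eta:=\log_2(1/\varkappa)$, iteration gives, for $0<\tau\leq h$,
\begin{equation}\label{eq:rem}
\frac{\varpi(\tau)}{\tau}\leq 2\min\Big\{1,\Big(\frac{2\tau}{h}\Big)^{\eta}\Big\}\frac{\varpi(h)}{h},
\qquad
\sum_{k\geq0}2^k\varpi(2^{-k}h)\leq\frac{\varpi(h)}{1-\varkappa}.
\end{equation}
Hence $\sum_i\varpi(\omega_{t_i,t_{i+1}})$ tends to $0$ with the mesh of the partition $\{t_i\}$.

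\subsection{Function spaces}

Let $(V,|\cdot|)$ be a Banach space. The \emph{4-points modulus} of a Lipschitz map $f:V\to V$ is
\[
\widehat f(\rho):=\sup_{|u|\leq\rho}\lip{f(\cdot+u)-f}.
\]
It is non-decreasing and sub-additive, so that $\widehat f(c\rho)\leq(1+c)\widehat f(\rho)$. If $f$ is of class $C^1$, it is the modulus of continuity of the derivative. Inserting $f(d+a-b)$ gives
\begin{equation}\label{eq:4pt}
|f(a)-f(b)-f(c)+f(d)|\leq\widehat f(|a-b|)\,|b-d|+\lip f\,|a-b-c+d| .
\end{equation}
This is a 4-points control in the sense of \cite{bl2}. Conversely, such a control, applied to parallelograms, bounds $\widehat f$.

We write $f[a](v):=f(a+v)-f(a)$. Then $(f\circ g)[a]=f[g(a)]\circ g[a]$, and
\begin{equation}\label{eq:inc}
|f[a](v)-g[a](v)|\leq\lip{f-g}|v|,\qquad
|f[a](v)-f[a'](v)|\leq\widehat f(|a-a'|)\,|v| .
\end{equation}

For a family $(\phi_{t,s})_{s\leq t}$ of maps of $V$, we set $\phi_{t,s,r}:=\phi_{t,s}\circ\phi_{s,r}-\phi_{t,r}$. If $\pi$ is a partition and $s=t_0<\dots<t_q=t$ are the points of $\{s,t\}\cup(\pi\cap[s,t])$, then $\phi^\pi_{t,s}:=\phi_{t_q,t_{q-1}}\circ\dots\circ\phi_{t_1,t_0}$ is a \emph{product with $q$ factors}. If $L$ bounds the Lipschitz constants of the maps $\phi^\pi_{t,t_i}$, a telescoping sum gives, for any path $y$,
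\begin{equation}\label{eq:fan}
|y_t-\phi^\pi_{t,s}(y_s)|\leq L\sum_{i<q}|y_{t_{i+1}}-\phi_{t_{i+1},t_i}(y_{t_i})| .
\end{equation}

\section{Almost flows and the UL condition}\label{sec:af}

A \emph{gauge} is a triple $(\varpi_0,\varpi_1,m)$, where $\varpi_0,\varpi_1$ are remainders and $m:\RR_+^2\to\RR_+$ is non-decreasing in each variable. We fix a gauge.

\begin{definition}[Admissible almost flow]\label{def:adm}
A family $\phi$ with $\phi_{t,t}=\id$ is an \emph{admissible almost flow} if there is $M\geq1$ such that, for $r\leq s\leq t$ and $\rho>0$,
\begin{align}
\lip{\phi_{t,s}}&\leq M,\label{eq:h1}\\
\nsup{\phi_{t,s,r}}&\leq M\varpi_0(\omega_{r,t}),\label{eq:h2}\\
\lip{\phi_{t,s,r}}&\leq M\varpi_1(\omega_{r,t}),\label{eq:h3}\\
\widehat{\phi_{t,s}}(\rho)&\leq M\,m(\omega_{s,t},\rho).\label{eq:h4}
\end{align}
It satisfies the \emph{UL condition} if $\sup_{\pi,s,t}\lip{\phi^\pi_{t,s}}<\infty$.
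\end{definition}

\begin{definition}[Flows and solutions]
A \emph{flow} is a family $\psi$ with $\psi_{t,t}=\id$ and $\psi_{t,s,r}=0$ for $r\leq s\leq t$. It is \emph{Lipschitz} if $\sup_{s,t}\lip{\psi_{t,s}}<\infty$. It lies in the \emph{galaxy} of $\phi$ if $\nsup{\psi_{t,s}-\phi_{t,s}}\leq K\varpi_0(\omega_{s,t})$ for some $K$. A path $y:[r,T]\to V$ is a \emph{solution} (in the sense of Davie) if $|y_t-\phi_{t,s}(y_s)|\leq K\varpi_0(\omega_{s,t})$ for some $K$ and all $r\leq s\leq t\leq T$.
\end{definition}

The trajectories of a flow in the galaxy are solutions. Until the end of Section~\ref{sec:osg}, $\phi$ is an admissible almost flow.

\begin{lemma}\label{lem:cut}
Let $\pi$ be a partition of $[r,t]$, let $h\geq\omega_{r,t}>0$ and $n\geq1$. There is a partition $\sigma\subset\pi$ of $[r,t]$ into at most $2n$ intervals, of which at most $n$ are \emph{short}, that is, of control at most $h/n$, and the others are intervals of $\pi$.
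\end{lemma}

\begin{proof}
Starting from $u=r$, let $v\geq u$ be the last point of $\pi$ with $\omega_{u,v}\leq h/n$. If $v=t$, keep it and stop. Otherwise keep $v$ and its successor $v'$, and start again from $u=v'$. In the second case $\omega_{u,v'}>h/n$, so this case occurs at most $n-1$ times.
\end{proof}

The next estimate is \cite[Theorem~1]{bl1} when $\lip{\phi_{t,s}}$ is close to $1$ and $T$ is small.

\begin{lemma}\label{lem:sup}
There is $A$, depending only on $M$ and $\varkappa$, such that $\nsup{\phi^\pi_{t,r}-\phi_{t,r}}\leq A\varpi_0(\omega_{r,t})$ for all $\pi$ and $r\leq t$.
\end{lemma}

\begin{proof}
Choose $k\geq1$ with $M\varkappa^k\leq1/2$, and set $n:=2^k$, $A:=4nM$. We use induction on the number of factors, the case of one factor being trivial. Let $\{s_i\}$ be given by Lemma~\ref{lem:cut} with $h=\omega_{r,t}$, and let $y_u:=\phi^\pi_{u,r}(a)$. Then
\[
y_t-\phi_{t,r}(a)=\sum_i\Big(\phi_{t,s_{i+1}}(y_{s_{i+1}})-\phi_{t,s_{i+1}}\big(\phi_{s_{i+1},s_i}(y_{s_i})\big)+\phi_{t,s_{i+1},s_i}(y_{s_i})\Big).
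\]
The difference $y_{s_{i+1}}-\phi_{s_{i+1},s_i}(y_{s_i})$ vanishes on an interval of $\pi$. A short interval carries fewer factors than $[r,t]$, so there the difference is at most $A\varpi_0(h/n)$. The sum is therefore bounded by $MnA\varpi_0(h/n)+2nM\varpi_0(h)\leq A\varpi_0(h)$.
\end{proof}

We also need the following facts from \cite{bl1,bl2}, whose short proof we recall.

\begin{proposition}\label{prop:flow}
If $\phi$ satisfies the UL condition, its galaxy contains a Lipschitz flow. If the galaxy contains a Lipschitz flow $\psi$, then every solution satisfies $y_t=\psi_{t,r}(y_r)$, so that $\psi$ is the only flow in the galaxy, and
\begin{equation}\label{eq:rate}
\nsup{\psi_{t,s}-\phi^\pi_{t,s}}\leq C\sum_i\varpi_0(\omega_{t_i,t_{i+1}}).
\end{equation}
\end{proposition}

\begin{proof}
Assume the UL condition with bound $L$, and let $\pi\subset\pi'$. Lemma~\ref{lem:sup} and \eqref{eq:fan}, applied to the path $u\mapsto\phi^{\pi'}_{u,s}(a)$, give $\nsup{\phi^{\pi'}_{t,s}-\phi^\pi_{t,s}}\leq LA\sum_i\varpi_0(\omega_{t_i,t_{i+1}})$. Using common refinements, we see that $\phi^\pi_{t,s}$ converges uniformly as the mesh tends to $0$. The limit is $L$-Lipschitz and lies in the galaxy. It is a flow because $\phi^\pi_{t,r}=\phi^\pi_{t,s}\circ\phi^\pi_{s,r}$ for $s\in\pi$. For the second statement, apply \eqref{eq:fan} with $\psi$ in place of $\phi$, first to a solution and then to the path $u\mapsto\phi^\pi_{u,s}(a)$.
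\end{proof}

\section{The non-linear sewing lemma}\label{sec:sew}

The function $\Omega$ defined by \eqref{eq:Omega} is non-decreasing and positive on $(0,\infty)$. For $1\leq N\leq\infty$, set $\Omega_N(h):=\sum_{j=1}^N\Omega(h/j)$. Comparison with integrals gives
\begin{equation}\label{eq:int}
\Omega_N(h)\leq2h\int_{h/N}^{2h}\frac{\Omega(u)}{u^2}\vd u,
\qquad
\Omega_\infty(h)\geq h\int_0^h\frac{\Omega(u)}{u^2}\vd u .
\end{equation}
Thus \eqref{eq:D} means that $\Omega_\infty$ is finite, and then $\Omega_\infty(h)\to0$ as $h\to0$.

\subsection{The increments along a trajectory}

The following lemma is the main new estimate.

\begin{lemma}\label{lem:key}
Let $\pi=\{t_0<\dots<t_q\}$. Assume that all products with at most $q$ factors over subintervals of $[t_0,t_q]$ are $L$-Lipschitz, with $L\geq1$. Let $a\in V$, and set $y_s:=\phi^\pi_{s,t_0}(a)$ and $F_{t,s}:=\phi_{t,s}[y_s]$. Then, for $r<s<t$ in $\pi$ and $v\in V$,
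\[
|F_{t,s}\circ F_{s,r}(v)-F_{t,r}(v)|\leq C_1\,\Omega(\omega_{r,t})\,|v|,
\]
where $C_1\geq1$ depends only on $L$, $M$ and $\varkappa$.
\end{lemma}

\begin{proof}
Set $h:=\omega_{r,t}$ and fix $n\geq1$. Let $\sigma=\{s_i\}$ be the partition of $[r,s]$ that Lemma~\ref{lem:cut} extracts from $\pi$. Set $g:=\phi^\sigma_{s,r}$ and $z:=g(y_r)$. By \eqref{eq:fan} and Lemma~\ref{lem:sup},
\begin{equation}\label{eq:k1}
|y_s-z|\leq LA\,n\,\varpi_0(h/n).
\end{equation}
For $u\geq s$ we have the telescoping identity
\[
\phi_{u,s}\circ g-\phi_{u,r}=\sum_i\phi_{u,s_{i+1},s_i}\circ\phi^\sigma_{s_i,r}.
\]
Here the defects are only composed on the right, so no 4-points control is needed to bound their Lipschitz norms. Taking $u=s$ and $u=t$, we get from \eqref{eq:h3}
\begin{equation}\label{eq:k2}
\lip{g-\phi_{s,r}}\leq2nLM\varpi_1(h),\qquad
\lip{\phi_{t,s}\circ g-\phi_{t,r}}\leq2nLM\varpi_1(h).
\end{equation}
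We now pass from $F_{t,s}\circ F_{s,r}(v)$ to $F_{t,r}(v)$ through
\[
\phi_{t,s}[z]\circ F_{s,r}(v)\qquad\text{and}\qquad
\phi_{t,s}[z]\circ g[y_r](v)=(\phi_{t,s}\circ g)[y_r](v).
\]
By \eqref{eq:inc}, the three errors are at most $M\widehat{\phi_{t,s}}(|y_s-z|)|v|$, then $M\lip{g-\phi_{s,r}}|v|$, and then $\lip{\phi_{t,s}\circ g-\phi_{t,r}}|v|$. By \eqref{eq:h4}, \eqref{eq:k1}, \eqref{eq:k2} and the sub-additivity of the 4-points modulus, their sum is at most
\[
\Big((1+LA)M^2\,m\big(h,n\varpi_0(h/n)\big)+2LM(M+1)\,n\varpi_1(h)\Big)|v| .
\]
It remains to take the infimum over $n$.
\end{proof}

\subsection{The Lipschitz estimate}

\begin{lemma}\label{lem:young}
Let $\pi=\{t_0<\dots<t_q\}$ with $\omega_{t_0,t_q}\leq h$, and let $B\geq0$ be non-decreasing. Suppose that the numbers $U_{s,t}$ vanish for successive points of $\pi$, and that $U_{r,t}\leq U_{r,s}+U_{s,t}+B(\omega_{r,t})$ for $r<s<t$ in $\pi$. Then $U_{t_0,t_q}\leq2\sum_{j=1}^qB(h/j)$.
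\end{lemma}

\begin{proof}
Consider a partition $\{s_i\}$ of $[t_0,t_q]$ with $j$ interior points. The $\lceil j/2\rceil$ intervals $[s_{2i-2},s_{2i}]$ do not overlap, so one of them has control at most $h/\lceil j/2\rceil$. Removing the point inside it increases $\sum_iU_{s_i,s_{i+1}}$ by at most $B(h/\lceil j/2\rceil)$. Start from $\pi$ and remove all the interior points in this way.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $\phi$ be an admissible almost flow.
\begin{enumerate}
\item[(i)] There is $C_0\geq1$, depending only on $M$ and $\varkappa$, with the following property. If $\phi^\pi_{t,s}$ has at most $N$ factors, $\omega_{s,t}\leq h$ and $C_0\Omega_N(h)\leq1$, then
\begin{equation}\label{eq:main}
\lip{\phi^\pi_{t,s}-\phi_{t,s}}\leq C_0\,\Omega_N(h).
\end{equation}
\item[(ii)] If \eqref{eq:D} holds, there is $C$ such that, for all partitions $\pi$ and all $s<t$,
\begin{equation}\label{eq:main2}
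\lip{\phi^\pi_{t,s}-\phi_{t,s}}\leq C\,\Omega_\infty(\omega_{s,t}).
\end{equation}
Hence $\phi$ satisfies the UL condition. Its products converge to the only flow $\psi$ in its galaxy, $\lip{\psi_{t,s}-\phi_{t,s}}\leq C\Omega_\infty(\omega_{s,t})$, and the solutions are the trajectories of $\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Set $L:=M(M+1)$, take $C_1$ from Lemma~\ref{lem:key}, and let $C_0:=4L^2C_1$. Fix $h$ and $N$ with $C_0\Omega_N(h)\leq1$. We prove \eqref{eq:main} by induction on the number $q\leq N$ of factors. It is trivial for $q=1$.

Let $\pi=\{t_0<\dots<t_q\}$ with $\omega_{t_0,t_q}\leq h$. By the induction hypothesis, the products with fewer than $q$ factors inside $[t_0,t_q]$ are $(M+1)$-Lipschitz. Those with $q$ factors are therefore $L$-Lipschitz, and Lemma~\ref{lem:key} applies. Fix $a\in V$ and keep the notations $y$ and $F$ of that lemma.

For $s\leq t$ in $\pi$, set $\Psi_{t,s}:=\phi^\pi_{t,s}[y_s]$. These maps are $L$-Lipschitz, fix $0$, and satisfy $\Psi_{t,s}\circ\Psi_{s,r}=\Psi_{t,r}$. Define the distances
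\[
d_s(v,w):=\max_{t\in\pi,\ t\geq s}|\Psi_{t,s}(v)-\Psi_{t,s}(w)| .
\]
We have $|v-w|\leq d_s(v,w)\leq L|v-w|$, and $\Psi_{t,s}$ is non-expansive from $d_s$ to $d_t$. The numbers
\[
\cE_{s,t}:=\sup_{v\neq0}\frac{d_t\big(F_{t,s}(v),\Psi_{t,s}(v)\big)}{d_s(v,0)}
\]
are finite, and they vanish for successive points.

Let $r<s<t$ in $\pi$, $v\in V$ and $w:=F_{s,r}(v)$. Comparing $w$ with $\Psi_{s,r}(v)$ gives $d_s(w,0)\leq(1+\cE_{r,s})d_r(v,0)$. Therefore
\begin{align*}
d_t\big(F_{t,r}(v),\Psi_{t,r}(v)\big)
&\leq d_t\big(F_{t,r}(v),F_{t,s}(w)\big)+d_t\big(F_{t,s}(w),\Psi_{t,s}(w)\big)+d_s\big(w,\Psi_{s,r}(v)\big)\\
&\leq\big(LC_1\Omega(\omega_{r,t})+\cE_{s,t}(1+\cE_{r,s})+\cE_{r,s}\big)\,d_r(v,0).
\end{align*}
This means that $1+\cE_{r,t}\leq(1+\cE_{r,s})(1+\cE_{s,t})+LC_1\Omega(\omega_{r,t})$. So $U:=\log(1+\cE)$ satisfies the hypotheses of Lemma~\ref{lem:young} with $B=LC_1\Omega$. We obtain $U_{t_0,t_q}\leq2LC_1\Omega_N(h)\leq1$, whence $\cE_{t_0,t_q}\leq4LC_1\Omega_N(h)$. Consequently,
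\[
\big|(\phi^\pi_{t_q,t_0}-\phi_{t_q,t_0})[a](v)\big|\leq L\,\cE_{t_0,t_q}|v|\leq C_0\Omega_N(h)|v| .
\]
As $a$ and $v$ are arbitrary, this is \eqref{eq:main}.

(ii) Choose $h_0>0$ with $C_0\Omega_\infty(h_0)\leq1$. Part (i) gives \eqref{eq:main2} when $\omega_{s,t}\leq h_0$. By Lemma~\ref{lem:cut} with $n\geq\omega_{0,T}/h_0$, any product is a composition of at most $2n$ maps which are $(M+1)$-Lipschitz. This proves the UL condition. It also proves \eqref{eq:main2} for $\omega_{s,t}>h_0$, since $\Omega_\infty(h_0)>0$. The other claims follow from Proposition~\ref{prop:flow}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lip} contains \cite[Theorem~2]{bl2}. A stable almost flow with remainder $\varpi$, as defined there, satisfies \eqref{eq:h1}--\eqref{eq:h3} with $\varpi_0=\varpi_1=\varpi$. Its $\varpi$-compatible 4-points control implies
\[
\widehat{\phi_{t,s}}(\varpi(\omega_{s,t}))\leq C\varpi(\omega_{s,t}).
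\]
By sub-additivity, \eqref{eq:h4} holds with $m(h,\rho)=\rho+\varpi(h)$. The choice $n=1$ in \eqref{eq:Omega} gives $\Omega\leq3\varpi$, so $\Omega_\infty\leq3\varpi/(1-\varkappa)$, and \eqref{eq:main2} is the conclusion of that theorem.
\end{remark}

\section{Uniqueness of solutions in the sense of Davie}\label{sec:osg}

Part (i) of Theorem~\ref{thm:lip} remains useful when \eqref{eq:D} fails.

\begin{theorem}\label{thm:osg}
Let $\phi$ be an admissible almost flow for a continuous control, and assume \eqref{eq:O}. Then $\phi^\pi_{t,s}$ converges uniformly, as the mesh of $\pi$ tends to $0$, to a flow $\psi$ of uniformly continuous maps. It is the only flow in the galaxy of $\phi$, and the solutions are its trajectories.
\end{theorem}

\begin{proof}
The function $t\mapsto\omega_{0,t}$ is continuous and increasing, and $\omega_{s,t}\leq\omega_{0,t}-\omega_{0,s}$. After a change of time, it is thus enough to prove convergence and uniqueness for $\omega_{s,t}=t-s$. Lemma~\ref{lem:sup} then places the limit in the original galaxy.

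Fix $K$. Call $y:[r,T]\to V$ an \emph{$\varepsilon$-solution} if $|y_t-\phi_{t,s}(y_s)|\leq K(t-s+\varepsilon)^{1+\eta}$ for $r\leq s\leq t\leq T$. We claim that two $\varepsilon$-solutions $y,z$ with $|y_r-z_r|\leq\varepsilon$ satisfy $\nsup{y-z}\leq o(1)$ as $\varepsilon\to0$, uniformly in $r$, $y$ and $z$.

Set $H(\ell):=1/(2C_0\Sigma(\ell))\leq1/2$. Condition \eqref{eq:O} forces $\Omega(0+)=0$, so $\ell\Sigma(\ell)\to0$, and $\ell\leq H(\ell)$ for small $\ell$. Take such an $\ell$, and let $\varepsilon\leq\ell$ and $0<t-s\leq H(\ell)$. Divide $[s,t]$ into $N:=\lfloor H(\ell)/\ell\rfloor$ equal intervals, whose length is at most $2\ell$. By \eqref{eq:int}, $C_0\Omega_N(H(\ell))\leq1$. By Theorem~\ref{thm:lip}(i), the products along this partition are $(M+1)$-Lipschitz. Since $N\leq1/\ell$, \eqref{eq:fan} gives
\begin{equation}\label{eq:step}
|y_t-z_t|\leq(M+1)\big(|y_s-z_s|+C_2\ell^\eta\big),\qquad C_2:=2\cdot3^{1+\eta}K .
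\end{equation}
Let $Q:=2(M+1)$ and define $\ell_j$ by $C_2\ell_j^\eta=Q^{-j}$. If $j$ is large, $\varepsilon\leq\ell_j$ and $|y_s-z_s|\leq Q^{-j}$, then \eqref{eq:step} shows that $|y_t-z_t|\leq Q^{-(j-1)}$ for $s\leq t\leq s+H(\ell_j)$.

The sequence $(\ell_j)$ is geometric and $\Sigma$ is monotone, so \eqref{eq:O} gives $\sum_jH(\ell_j)=\infty$. Given a large $j_0$, choose $J$ with $\sum_{j_0<j\leq J}H(\ell_j)\geq T$. For $\varepsilon\leq\min\{\ell_J,Q^{-J}\}$, iterating from $j=J$ down to $j_0+1$ yields $\nsup{y-z}\leq Q^{-j_0}$. The claim is proved.

By \eqref{eq:rem}, a solution is an $\varepsilon$-solution for every $\varepsilon$, for a suitable $K$. This gives uniqueness. Next let $y_t:=\phi^\pi_{t,r}(a)$. For $s\leq t$, let $u$ be the last point of $\pi\cup\{r\}$ with $u\leq s$. Then $y_s=\phi_{s,u}(y_u)$ and $y_t=\phi^\pi_{t,u}(y_u)$, so $|y_t-\phi_{t,s}(y_s)|\leq(A+M)\varpi_0(t-u)$. Thus $y$ is an $\varepsilon$-solution as soon as the mesh of $\pi$ is at most $\varepsilon$, with $K$ independent of $\pi$, $r$ and $a$. The claim shows that $\phi^\pi_{t,r}$ converges uniformly and that its limit is uniformly continuous. The identity $\phi^\pi_{t,r}=\phi^\pi_{t,s}\circ\phi^\pi_{s,r}$, valid for $s\in\pi$, then passes to the limit.
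\end{proof}

\section{Optimality}\label{sec:opt}

In this section, $T=1$ and $\omega_{s,t}=t-s$. The constants $c,C>0$ depend only on the gauge.

\begin{definition}[Regular gauge]\label{def:regular}
The gauge is \emph{regular} if there are $D\geq2$ and $b\in(0,1/2]$ such that, for $0<h\leq h'\leq1$, $0<\rho\leq\rho'$ and $i=0,1$,
\begin{align*}
\varpi_i(2h)&\leq D\varpi_i(h),& m(h,\rho')&\leq D(\rho'/\rho)\,m(h,\rho),\\
m(h,\rho)&\leq D(h/h')^{b}\,m(h',\rho),& m(h',\rho)&\leq D(h'/h)^{1-b}\,m(h,\rho).
\end{align*}
\end{definition}

This covers $m(h,\rho)=h^\beta\nu(\rho)$ for $0<\beta<1$ and any non-decreasing concave $\nu\geq0$, constants included. We assume from now on that the gauge is regular. Then $\Omega(2h)\leq C\Omega(h)$ for $h\leq1/2$, and $\varpi_i(h)\geq ch^p$ on $[0,1]$ for some $p$.

We shall use the following estimate. If $W_k\leq1$, $W_{k+1}\leq W_k/2$ and $g_k\leq m(W_k,\lambda_k)$, then
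\begin{equation}\label{eq:sum}
\sum_kg_k\min\{1,h/W_k\}\min\{1,\rho/\lambda_k\}\leq C\,m(h,\rho)\qquad(0<h\leq1).
\end{equation}
Indeed, the $k$-th term is at most $D\,m(W_k,\rho)\min\{1,h/W_k\}$, which is in turn at most $D^2\min\{W_k/h,h/W_k\}^b\,m(h,\rho)$.

\subsection{The building block}

The block expands a neighbourhood of $0$ when it is iterated with small steps. With large steps, a small translation makes the successive expansions cancel.

Let $S(x):=\sin(\pi x)/\pi$, where $\pi$ is for once the number. We have $S(x+1)=-S(x)$, $S'(0)=1$, and $S(x)\geq x/2$ on $[0,1/2]$. Let $\xi$ be a linear form on $V$ of norm at most $2$, and let $e,v$ be unit vectors with $\xi(e)=1$. The parameters are two lengths $0<W\leq G$, an integer $n\geq2$, an amplitude $\lambda>0$ and a gain $g\in[0,1]$. We set $\ell:=W/n$ and denote by $(E_\tau)$ the flow of the vector field
\[
X(x):=\frac{g\lambda}{W}\,S\big(\xi(x)/\lambda\big)\,v .
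\]
A \emph{cycle} is a time interval of length $4(W+G)$, made of four \emph{windows} of length $W$, each followed by a gap of length $G$. The first and third windows $J$ are \emph{active}, and for them we set $f_J(\tau):=E_\tau$. For the second and fourth windows, $f_J(\tau)$ is the translation by
\[
\pm\lambda\,\frac{(\tau-\ell)_+}{W-\ell}\,e,
\]
with the sign $+$ for the second and $-$ for the fourth.

Given finitely many non-overlapping cycles in $[0,1]$, the \emph{block} $\phi_{t,s}$ is the composition, in chronological order, of the maps $f_J(|J\cap[s,t]|)$. Its \emph{fine flow} is $\psi_{t,s}:=E_\tau$, where $\tau$ is the total length of the active part of $[s,t]$. This is a flow which fixes $0$, and $\phi_{t,s}=\psi_{t,s}$ when $t-s\leq\ell$.

\begin{lemma}\label{lem:block}
The block has the following properties, with absolute constants.
\begin{enumerate}
\item[(i)] If neither $s$ nor $t$ is interior to a cycle, then $\phi_{t,s}=\id$.
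\item[(ii)] With $\alpha:=\min\{1,(t-s)/W\}$,
\[
\nsup{\phi_{t,s}-\id}\leq C\lambda\alpha,\quad
\lip{\phi_{t,s}-\id}\leq Cg\alpha,\quad
\widehat{\phi_{t,s}}(\rho)\leq Cg\alpha\min\{1,\rho/\lambda\}.
\]
\item[(iii)] We have $\phi_{t,s,r}=ue+R$, where the number $u$ and the map $R$ satisfy $|u|\leq2\lambda/n$, $\nsup R\leq Cg|u|$ and $\lip R\leq Cg/n$. Moreover, $u=0$ if $t-r\leq\ell$, and $R=0$ if $t-r\leq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X(x+\lambda e)=-X(x)$, the last three windows of a complete cycle compose to $E_{-W}$. A complete cycle thus gives the identity, which proves (i).

It follows that $\phi_{t,s}$ is a composition of at most eight maps $f_J(\tau)$ with $\tau\leq\alpha W$. The translations have size at most $\lambda\alpha$. As $g\leq1$, the variational equations give $\nsup{E_\tau-\id}\leq g\lambda\alpha$, $\nsup{\mathrm DE_\tau-\id}\leq Cg\alpha$ and $\nsup{\mathrm D^2E_\tau}\leq Cg\alpha/\lambda$. The chain rule proves (ii).

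The defect vanishes unless $s$ is interior to a second or fourth window $J$. In that case, let $t':=\min\{t,\sup J\}$. Then
\[
\phi_{t,r}=\phi_{t,t'}\circ\phi_{t',r},\qquad
\phi_{t,s}\circ\phi_{s,r}=\phi_{t,t'}\circ(\phi_{t',r}+ue),
\]
where, with $\tau:=|J\cap[r,s]|$ and $\tau':=|J\cap[s,t]|$,
\[
|u|=\frac{\lambda}{W-\ell}\,\big|(\tau-\ell)_++(\tau'-\ell)_+-(\tau+\tau'-\ell)_+\big|\leq\frac{\lambda\ell}{W-\ell}\leq\frac{2\lambda}{n}.
\]
This is $0$ if $t-r\leq\ell$. With $k:=\phi_{t,t'}-\id$, we have $R=(k(\cdot+ue)-k)\circ\phi_{t',r}$, and the bounds on $R$ follow from (ii). Finally, $k=0$ if $t-r\leq G$, because $J$ is followed by a gap.
\end{proof}

\subsection{Superposition of scales}

For $k\geq3$, let $W_k=G_k:=2^{-k}$. Let $n_k$ be the largest integer $n\geq2$ such that
\[
n\varpi_1(W_k)\leq m\big(W_k,n\varpi_0(W_k/n)\big).
\]
There are only finitely many such $n$, as $n\varpi_0(W_k/n)\leq2\varpi_0(W_k)$. Set $g_k:=n_k\varpi_1(W_k)$. If there is no such integer, set $n_k:=2$ and $g_k:=0$. In both cases, let $\lambda_k:=n_k\varpi_0(W_k/n_k)\leq CW_k$. Taking $n=n_k+1$ in \eqref{eq:Omega} in the first case, and $n=2$ in the second, we get
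\begin{equation}\label{eq:gk}
g_k\leq m(W_k,\lambda_k)\leq CW_k^b,\qquad
\Omega(W_k)\leq3g_k+4\varpi_1(W_k).
\end{equation}
Fix $k_0\geq3$ such that $g_k\leq1$ for $k\geq k_0$. A \emph{block of scale $k$} is a block with the parameters $W_k,G_k,n_k,\lambda_k$ and a gain at most $g_k$. Its cycles have length $8W_k$, of which one quarter is active.

We write the points of $c_0$, equipped with the maximum norm, as $(x_0,x_1,(z_k)_{k\geq k_0})$. The basis vector of $z_k$ is $e_k$. Fix $i\in\{0,1\}$, let $v$ be the basis vector of $x_i$, and set $\xi_k:=x_{1-i}+z_k$.

\begin{lemma}\label{lem:super}
For $k$ in a set $\cK$ of integers $k\geq k_0$, let $\phi^k$ be a block of scale $k$ built on $(\xi_k,e_k,v)$, with fine flow $\psi^k$. Then $\phi:=\id+\sum_k(\phi^k-\id)$ is admissible, with a constant $M$ depending only on the gauge, and $\psi:=\id+\sum_k(\psi^k-\id)$ is a flow in its galaxy. The same holds for a single block of scale $k$ on $\RR$, with $\xi=\id$ and $e=v=1$.
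\end{lemma}

\begin{proof}
The map $\phi^k_{t,s}-\id$ depends only on $\xi_k$, and the other blocks leave $\xi_k$ unchanged. Hence $\phi_{t,s,r}=\sum_k\phi^k_{t,s,r}=\sum_k(u_ke_k+R_k)$, in the notation of Lemma~\ref{lem:block}(iii). Let $h:=t-r$. We have $|u_k|\leq2\varpi_0(W_k/n_k)$, and $u_k=0$ unless $W_k/n_k<h$. So $|u_k|\leq2\varpi_0(h)$, and
\[
\nsup{\phi_{t,s,r}}\leq2\varpi_0(h)+C\sum_kg_k\varpi_0(h)\leq C\varpi_0(h),
\qquad
\lip{\phi_{t,s,r}}\leq C\sum_{W_k<h}\varpi_1(W_k)\leq C\varpi_1(h).
\]
Conditions \eqref{eq:h1} and \eqref{eq:h4} follow from Lemma~\ref{lem:block}(ii), \eqref{eq:gk} and \eqref{eq:sum}.

Since $\xi_k(v)=0$ for all $k$, we have $\psi^k_{t,s}=\id+\tau_kX_k$, where $X_k$ is the vector field of the $k$-th block and $\tau_k$ its active time in $[s,t]$. The series defining $\psi$ converges uniformly, and $\psi$ is a flow. If $\cK$ is finite, then $\phi^\pi=\psi$ for fine partitions, and Lemma~\ref{lem:sup} gives $\nsup{\psi_{t,s}-\phi_{t,s}}\leq A\varpi_0(t-s)$. As $A$ does not depend on $\cK$, this bound extends to infinite $\cK$. For one block on $\RR$, the same estimates apply with a single term.
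\end{proof}

\subsection{Necessity of the two conditions}

\begin{theorem}\label{thm:opt}
Let the gauge be regular.
\begin{enumerate}
\item[(i)] There are an admissible almost flow $\phi$ on $c_0$ and a flow $\psi$ in its galaxy such that, for $t=2^{-j}$ and $j\geq k_0$,
\[
\lip{\psi_{t,0}-\phi_{t,0}}\geq c\,\Omega_\infty(t)-C\varpi_1(t).
\]
If \eqref{eq:D} fails, the galaxy contains no Lipschitz flow and the UL condition fails.
\item[(ii)] Assume that $\Omega(h)/h$ is comparable near $0$ to a monotone function. If \eqref{eq:O} fails, some admissible almost flow on $c_0$ has two distinct solutions with $y_0=0$. If $\int_0^1\vd h/\Omega(h)<\infty$, there is such an almost flow on $\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Apply Lemma~\ref{lem:super} with all $k\geq k_0$, the gains $g_k$, and cycles which tile $[0,1]$. For $k\geq j+3$, we have $\phi^k_{t,0}=\id$, and the active time in $[0,t]$ is $t/4$. Compare the values of $\psi_{t,0}-\phi_{t,0}$ at $0$ and at the point $\rho\sum_{k=j+3}^{k_1}e_k$, whose norm is $\rho$. They differ by
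\[
\frac t4\sum_{k=j+3}^{k_1}\frac{g_k\lambda_k}{W_k}\,S(\rho/\lambda_k)\,v .
\]
Letting $\rho\to0$ and then $k_1\to\infty$ gives $\lip{\psi_{t,0}-\phi_{t,0}}\geq\frac t4\sum_{k\geq j+3}g_k/W_k$. On the other hand, by the doubling property of $\Omega$, \eqref{eq:gk} and \eqref{eq:rem},
\[
\Omega_\infty(t)\leq t\sum_{k\geq j}\frac{\Omega(W_k)}{W_k}\leq Ct\sum_{k\geq j+3}\frac{g_k}{W_k}+C\varpi_1(t).
\]
This proves the lower bound. If \eqref{eq:D} fails, $\psi_{t,0}$ is not Lipschitz, and Proposition~\ref{prop:flow} gives the last assertion.
\end{proof}

\begin{proof}[Proof of (ii)]
We treat the two cases together. All indices are taken large.

\emph{Choice of the rates.} Either hypothesis excludes that $\Omega(h)/h$ is bounded near $0$. By the monotonicity assumption and \eqref{eq:gk}, there is a non-decreasing sequence $(\nu_k)$ with
\[
c\,\Omega(W_k)/W_k\leq\nu_k\leq g_k/W_k .
\]
In particular, $\Sigma(2^{-j})\leq Cj\nu_j$. In the first case we get $\sum_j1/(j\nu_j)<\infty$, and we set $\cK_j:=\{j,\dots,2j-1\}$. In the second case we get $\sum_j1/\nu_j<\infty$, and we set $\cK_j:=\{j\}$. Replace $\nu_j$ by $\min\{\nu_j,j^2\}$, which keeps the series convergent. Then $\Gamma_j:=\nu_j\,\#\cK_j$ satisfies $\Gamma_j\leq j^3$ and $\sum_j1/\Gamma_j<\infty$.

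Since $n_k\varpi_1(W_k)=g_k\leq1$ and $\varpi_i(h)\geq ch^p$, the numbers $n_k$ and $1/\lambda_k$ grow at most exponentially. So there is $Q\geq2$ such that $d_j:=Q^{-j}\leq\lambda_k/2$ for all $k\in\cK_j$. Let $T_j$ be the power of $2$ in $[8Q/\Gamma_j,16Q/\Gamma_j)$. Then $T_j\geq j^{-3}$ and $\sum_jT_j<\infty$.

\emph{The stages.} For $j\geq j_0$, place in $[0,1]$ consecutive intervals of lengths $3T_j$, from right to left, accumulating at $0$. Let $I_j$ be the middle third of the $j$-th one. Let $\phi^{(j)}$ and $\psi^{(j)}$ be given by Lemma~\ref{lem:super} for the scales $k\in\cK_j$, with cycles tiling $I_j$ and gains $\vartheta_j\nu_jW_k\leq g_k$. Here $\vartheta_j\in[0,1]$ remains to be chosen. On $c_0$ we take $i\equiv j$ modulo $2$.

On $c_0$, let $p_j$ be the point with $x_i=d_j$, $x_{1-i}=d_{j+1}$ and $z=0$. At $p_{j+1}$ we have $x_i=d_{j+2}$ and $x_{1-i}=d_{j+1}$. Starting from there, the flow $\psi^{(j)}$ changes only $x_i$, and during $I_j$ increases it by
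\[
\frac{T_j}4\,\vartheta_j\nu_j\sum_{k\in\cK_j}\lambda_kS(d_{j+1}/\lambda_k)\geq\frac{\vartheta_jT_j\Gamma_jd_{j+1}}8\geq\vartheta_jd_j .
\]
On $\RR$, let $p_j:=d_j$. On $[d_{j+1},d_j]$, the flow $\psi^{(j)}$ has speed at least $\vartheta_j\nu_jd_{j+1}/2$ during a total time $T_j/4$. For $\vartheta_j=1$ it therefore carries $d_{j+1}$ at least as far as $d_j$. In both cases, by continuity, we can choose $\vartheta_j$ so that $\psi^{(j)}$ carries $p_{j+1}$ exactly to $p_j$ during $I_j$.

\emph{Gluing.} Set $\phi:=\id+\sum_j(\phi^{(j)}-\id)$. By Lemma~\ref{lem:block}(i), at most two terms of the sum are non-zero for given $s,t$. This gives \eqref{eq:h1} and \eqref{eq:h4}. By Lemma~\ref{lem:block}(ii), for $j_0$ large,
\begin{equation}\label{eq:small}
\nsup{\phi^{(j)}_{t,s}-\id}+\lip{\phi^{(j)}_{t,s}-\id}\leq Cj^22^{-j}\leq\min\{\varpi_0(T_j),\varpi_1(T_j)\}.
\end{equation}
If $[r,t]$ meets at most one $I_j$, then \eqref{eq:h2} and \eqref{eq:h3} follow from Lemma~\ref{lem:super}. Otherwise, $T_j\leq t-r$ for every $I_j$ that it meets. They then follow from \eqref{eq:small} and
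\[
\phi_{t,s,r}=(\phi_{t,s}-\id)\circ\phi_{s,r}+(\phi_{s,r}-\id)-(\phi_{t,r}-\id).
\]
So $\phi$ is admissible.

\emph{Two solutions.} Let $y$ follow $\psi^{(j)}$ from $p_{j+1}$ to $p_j$ during $I_j$, be constant on the intervals between and after the stages, and satisfy $y_0=0$. This path is continuous and not identically $0$. For $0<s\leq t$, only finitely many stages meet $[s,t]$, so $y_t=\phi^\pi_{t,s}(y_s)$ for fine partitions. By Lemma~\ref{lem:sup}, $|y_t-\phi_{t,s}(y_s)|\leq A\varpi_0(t-s)$. Moreover,
\[
|y_t-\phi_{t,0}(0)|\leq A\varpi_0(t)+M|y_s-\phi_{s,0}(0)|+M\varpi_0(t),
\]
and the middle term tends to $0$ with $s$. Thus $y$ is a solution. Every $\psi^{(j)}$ fixes $0$, so the same argument shows that the zero path is a solution.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:block}(ii), these examples and the one below satisfy
\[
\nsup{\phi_{t,s}-\id}+\lip{\phi_{t,s}-\id}\leq C(t-s)^b .
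\]
They are therefore almost flows in the narrower sense of \cite{bl2} as well.
\end{remark}

\section{Application to the H\"older scale}\label{sec:hol}

Let $\theta,\theta'>1$, $0<\beta<1$ and $0\leq\gamma\leq1$. We consider the regular gauge
\[
\varpi_0(h)=h^\theta,\qquad\varpi_1(h)=h^{\theta'},\qquad m(h,\rho)=h^\beta\rho^\gamma,
\]
and we set
\[
\mu:=\gamma(\theta-1),\qquad\Delta:=\beta+\gamma+\mu\theta'-1 .
\]
Condition \eqref{eq:threshold} reads $\Delta>0$. The expression in \eqref{eq:Omega} is $nh^{\theta'}+h^{\beta+\gamma+\mu}n^{-\mu}$. Balancing its two terms gives, for $h\leq1$,
\begin{equation}\label{eq:power}
\Omega(h)\asymp h^{\zeta}\qquad\text{with }\zeta:=\min\Big\{\theta',\,1+\frac{\Delta}{1+\mu}\Big\}.
\end{equation}
For comparison, \cite[Theorem~2]{bl2} applies with a remainder $h^{\theta''}$, where $1<\theta''\leq\min\{\theta,\theta'\}$, when $\beta+\gamma\theta''\geq\theta''$. Such a $\theta''$ exists exactly when $\beta+\gamma>1$.

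When $\Delta=0$, Theorem~\ref{thm:opt} gives a counterexample only in infinite dimension. We first bring it down to the real line.

\begin{proposition}\label{prop:crit}
If $\Delta=0$, there is an admissible almost flow on $\RR$, with $T=1$ and $\omega_{s,t}=t-s$, whose galaxy contains no Lipschitz flow.
\end{proposition}

\begin{proof}
We use blocks with long gaps, and put the finer blocks inside the gaps of the coarser ones.

\emph{Parameters.} As $\Delta=0$, we have $0<\mu<1$. Let $\varepsilon:=\min\{\mu,\theta'-1\}$. Choose integers $N_j$ with $\sum_j1/N_j\leq1/20$ and $\sum_jN_j^{\varepsilon-1}=\infty$. The cycle lengths $P_j$ are negative powers of $2$. They are chosen inductively, each one small enough for the requirements below. Set
\[
W_j:=\frac{P_j}{4(N_j+1)},\quad G_j:=N_jW_j,\quad n_j:=\Big\lceil\frac{W_j^{1-\theta'}}{N_j}\Big\rceil,\quad
\lambda_j:=n_j\Big(\frac{W_j}{n_j}\Big)^{\theta},\quad g_j:=\frac{N_j^\varepsilon W_j}2 .
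\]
We require $n_j\geq2$, $g_j\leq1$, $P_{j+1}<W_j/n_j$, and
\begin{equation}\label{eq:tail}
\sum_{j>i}(\lambda_j+g_j)\leq\lambda_iW_i^{\theta+\theta'}\qquad\text{for all }i .
\end{equation}
Using $\Delta=0$ and $n_j\leq2W_j^{1-\theta'}/N_j$, we find
\begin{equation}\label{eq:par}
g_j/n_j\leq G_j^{\theta'},\qquad m(W_j,\lambda_j)\geq2^{-\mu}N_j^\mu W_j\geq g_j .
\end{equation}

The block $\phi^j$ of level $j$ has these parameters, with $\xi=\id$ and $e=v=1$. Its cycles are those dyadic intervals of length $P_j$ in $[0,1]$ which, for every $i<j$, are at distance at least $W_i$ from all the windows of level $i$. A discarded interval lies within $2W_i$ of such a window, and level $i$ has at most $4/P_i$ windows. So the discarded length is at most $\sum_i20W_i/P_i\leq1/4$, and at least $1/(2P_j)$ cycles are kept. Set $\phi:=\id+\sum_j(\phi^j-\id)$.

\emph{Admissibility.} Conditions \eqref{eq:h1} and \eqref{eq:h4} follow from Lemma~\ref{lem:block}(ii), \eqref{eq:tail}, \eqref{eq:par} and \eqref{eq:sum}. By Lemma~\ref{lem:block}(iii) and \eqref{eq:par}, each $\phi^j$ satisfies \eqref{eq:h2} and \eqref{eq:h3} with an absolute constant. This settles the case where $[r,t]$ meets the windows of at most one level.

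Otherwise, let $i$ be the first level whose windows it meets. Then $t-r\geq W_i$. On $[r,t]$ we have $\phi=\phi^i+R$, where $R$ has uniform and Lipschitz norms at most $C\lambda_iW_i^{\theta+\theta'}$ by \eqref{eq:tail}. Write
\[
\phi_{t,s,r}-\phi^i_{t,s,r}=\big(\phi^i_{t,s}\circ(\phi^i_{s,r}+R_{s,r})-\phi^i_{t,s}\circ\phi^i_{s,r}\big)+R_{t,s}\circ\phi_{s,r}-R_{t,r}.
\]
By \eqref{eq:4pt} and $\widehat{\phi^i_{t,s}}(\rho)\leq C\rho/\lambda_i$, both norms of this map are at most $CW_i^{\theta+\theta'}\leq C(t-r)^{\theta+\theta'}$. So $\phi$ is admissible.

\emph{Expansion.} Let $\pi_J$ be the uniform partition of mesh $P_{J+1}$, and let $f_J:=\phi^{\pi_J}_{1,0}$. On each of its steps, the levels $j>J$ give the identity by Lemma~\ref{lem:block}(i). At most one level $j\leq J$ acts on the step, and it acts by its fine flow. So $f_J$ depends only on the first $J$ levels, and it fixes $0$. Each cycle of level $j\leq J$ contributes a factor $\exp(2g_j)$ to its derivative at $0$. Thus
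\[
\log f_J'(0)\geq\sum_{j\leq J}\frac{g_j}{P_j}\geq\frac1{16}\sum_{j\leq J}N_j^{\varepsilon-1}\longrightarrow\infty .
\]
Choose $\rho_J>0$ with $f_J(\rho_J)\geq\rho_Jf_J'(0)/2$. Our last requirement is $P_{J+1}^{\theta-1}\leq\rho_J$. If the galaxy contained a Lipschitz flow $\psi$, then \eqref{eq:rate} would give $\nsup{\psi_{1,0}-f_J}\leq K\rho_J$ with $K$ independent of $J$. Then $\lip{\psi_{1,0}}\geq f_J'(0)/2-2K$ for all $J$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:holder}
For the gauge $(h^\theta,h^{\theta'},h^\beta\rho^\gamma)$ and a continuous control, there are three cases.
\begin{enumerate}
\item[(i)] If $\Delta>0$, every admissible almost flow satisfies $\lip{\phi^\pi_{t,s}-\phi_{t,s}}\leq C\omega_{s,t}^{\zeta}$ for all $\pi$, and generates a unique flow, which is Lipschitz.
\item[(ii)] If $\Delta=0$, every admissible almost flow generates a unique flow and has unique solutions. For $V=\RR$ and $\omega_{s,t}=t-s$, this flow need not be Lipschitz.
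\item[(iii)] If $\Delta<0$, some admissible almost flow with $V=\RR$ and $\omega_{s,t}=t-s$ has two solutions starting from the same point.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:power}, the three cases correspond to $\zeta>1$, $\zeta=1$ and $\zeta<1$. In the first case, $\Omega_\infty(h)\leq Ch^\zeta$ and Theorem~\ref{thm:lip} applies. In the second, $\Sigma(\ell)\leq C(1+|\log\ell|)$, and we use Theorem~\ref{thm:osg} and Proposition~\ref{prop:crit}. In the third, $\int_0^1\vd h/\Omega(h)<\infty$, and we use Theorem~\ref{thm:opt}(ii).
\end{proof}

\begin{example}
Let $\Delta=0$ and take $m(h,\rho)=h^\beta\rho^\gamma|\log h|^{-q}$ for small $h$. Then $\Omega(h)\asymp h|\log h|^{-q/(1+\mu)}$. The UL condition holds for all admissible almost flows, on all Banach spaces, if and only if $q>1+\gamma(\theta-1)$. Their solutions are always unique if and only if $q\geq0$.
\end{example}

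\begin{remark}
At this logarithmic precision, our counterexamples are in general infinite-dimensional. We do not know whether \eqref{eq:D} and \eqref{eq:O} remain necessary in a fixed finite dimension, nor whether the monotonicity assumption in Theorem~\ref{thm:opt}(ii) can be removed. Also, the results above do not lower the regularity $C^{2+\gamma}$, $2+\gamma>p$, required of the vector field in the application of \cite{bl2} to rough differential equations. That exponent cannot be lowered, by the examples of \cite{davie}.
\end{remark}

\end{document}
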